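\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\h}{\hbar}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Finiteness and flexibility for band invariants]{Finiteness and flexibility for band invariants of the harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the inverse spectral problem for $S_0+\h^2V$, where $S_0$ is the isotropic harmonic oscillator on $\R^n$, without genericity assumptions. In two dimensions, every real polynomial potential is determined among polynomials up to rotations and finitely many choices, and so is spectrally rigid in that class. No symmetry or nondegeneracy is required. For analytic potentials with nonresonant Hessian we prove uniqueness with one variable free of any symmetry. In the opposite direction, for every $n\ge4$ we construct smooth families of pairwise non-congruent potentials, on $\R^n$ and on the round sphere $S^n$, along which the band invariants of all orders are constant.
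\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be a bounded smooth real function on $\R^n$, and put
\[
S_0=\tfrac12\bigl(-\h^2\Delta+|x|^2-n\h\bigr),\qquad S=S_0+\h^2V .
\]
The perturbation splits the eigenvalue $\h N$ of $S_0$ into a cluster
\[
\h N+\h^2\mu_{N,k},\qquad 1\le k\le \binom{N+n-1}{n-1}.
\]
The \emph{band invariants} of $V$ are the coefficients in the expansions, as $\h\to0$, of
\begin{equation}\label{band}
\sum_N f(\h N)\sum_k\mu_{N,k}^{\ell},\qquad f\in C_0^\infty(\R),\quad \ell\ge1 .
\end{equation}
Invariants of this kind go back to Weinstein \cite{Wein} and Guillemin \cite{Gu1,Gu2}, who used them for potentials on spheres. Guillemin, Uribe and Wang \cite{GUW} developed them for $S$.

Two potentials are \emph{congruent} if they differ by an orthogonal transformation, and congruent potentials have the same spectrum. The basic question is whether the converse holds. A weaker question, formulated in \cite[\S4.1]{GUW}, is whether $V$ is \emph{spectrally rigid}: must every smooth isospectral family through $V$ consist of rotations of $V$?

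The main theorem of \cite{GUW} recovers analytic potentials on $\R^2$ that are even in each variable and have distinct Hessian eigenvalues. Radial potentials are treated in \cite{GUW2}. For the related operator $-\h^2\Delta+V$ at the bottom of a well, see \cite{GU,CG,Hez}, and the recent papers \cite{Wang,Wei} on planar wells with one reflection symmetry. In dimension two and higher, all of these results require symmetry, and several also require genericity. The present paper asks what can be said about \emph{every} potential in a given class. There are three results.

\begin{enumerate}
\item[(1)] \emph{Every real polynomial on $\R^2$ is isospectral to only finitely many polynomials, up to rotation. The number is bounded in terms of the degree, and every isospectral family of polynomials consists of rotations} (Theorem \ref{finite}).

\item[(2)] \emph{An analytic potential on $\R^n$ that is even in $x_2,\dots,x_n$ and has nonresonant Hessian is determined among such potentials by its spectrum and the number $\partial_1^2V(0)$} (Theorem \ref{onesym}). For $n=2$ this removes one of the two symmetries assumed in \cite{GUW}, with no exceptional set.

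\item[(3)] \emph{For $n\ge4$ there is a smooth one-parameter family of pairwise non-congruent potentials in $C_0^\infty(\R^n)$ along which all band invariants are constant. The same holds on $S^n$} (Theorems \ref{flex} and \ref{flexsphere}). So band invariants, even taken to all orders, cannot establish spectral rigidity for all smooth potentials. They also fail to determine potentials on $S^2$ (Theorem \ref{pairs}).
\end{enumerate}

The proof of (1) classifies the \emph{complex} polynomials whose spectral invariants vanish, and then applies Hilbert's finiteness argument. Friedland \cite{Fr} used a similar strategy for inverse eigenvalue problems for matrices. Complex potentials with trivial spectrum were studied by Guillemin and Uribe \cite{GU83}. The algebraic input is a theorem of Duistermaat and van der Kallen \cite{DK}, which was applied to planar Gaussian moments in \cite{DEZ}. The proof of (2) follows the inductive pattern of \cite{CG,Hez}.

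The earlier examples of potentials or domains with equal trace invariants \cite{FK,GH,West} have two pieces that no classical trajectory connects. That is impossible here, because any two points lie on a common orbit. For (3) we use three pieces that no single orbit meets, and move them so that each pair stays congruent to itself.

These results fall short of a full solution of the inverse problem. We do not show that the finite set in (1) is a single congruence class, and we do not prove (1) for $n\ge3$. The families in (3) are not claimed to have exactly the same spectrum.

\section{Reduction to a single cluster}

\subsection{The cluster operator}
We use the following standard fact of perturbation theory \cite[Ch.~II]{Kato}.

\begin{lemma}\label{reduction}
Let $H_0$ be self-adjoint, and let $\nu$ be an eigenvalue of finite multiplicity at distance at least $g>0$ from the rest of the spectrum. Let $\Pi$ be its eigenprojection and $R=(\nu-H_0)^{-1}(1-\Pi)$. There are absolute constants $c,C>0$ such that the following holds for self-adjoint $U$ with $\|U\|\le cg$.

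The eigenvalues of $H_0+U-\nu$ in $(-g/2,g/2)$ are those of a self-adjoint operator $K=\sum_{r\ge1}K^{(r)}$ on the range of $\Pi$. Here
\[
K^{(1)}=\Pi U\Pi,\qquad K^{(2)}=\Pi URU\Pi,\qquad \|K^{(r)}\|\le g\,(C\|U\|/g)^r,
\]
and $K^{(r)}$ is a finite linear combination, with universal coefficients, of \emph{words}
\begin{equation}\label{word}
\Pi\,U\,T_1\,U\cdots T_{r-1}\,U\,\Pi,\qquad T_i\in\{\Pi,R,R^2,\dots\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $P=\frac1{2\pi i}\oint_{|z-\nu|=g/2}(z-H_0-U)^{-1}dz$. The operator $P\Pi(\Pi P\Pi)^{-1/2}$ maps the range of $\Pi$ unitarily onto that of $P$. Since $\Pi(H_0+U-\nu)=\Pi U$, we may take
\[
K=(\Pi P\Pi)^{-1/2}\,\Pi UP\Pi\,(\Pi P\Pi)^{-1/2}.
\]
Expand $P$ in a Neumann series and take residues, using
\[
(z-H_0)^{-1}=(z-\nu)^{-1}\Pi+\sum_{j\ge0}(\nu-z)^jR^{j+1}.
\]
This gives the words, and $P=\Pi+RU\Pi+\Pi UR+O(U^2)$ gives the first two terms. The norm bound is Cauchy's estimate in a complex multiple of $U$.
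\end{proof}

\subsection{The low-lying eigenvalues}
Put $\ep=\h^{1/2}$. The substitution $x=\ep y$ turns $\h^{-1}S$ into $L+U_\ep$, where
\[
L=\tfrac12(-\Delta+|y|^2-n),\qquad U_\ep(y)=\ep^2V(\ep y).
\]
The Hermite functions satisfy $L\phi_\alpha=|\alpha|\phi_\alpha$. Write $\Pi_N,R_N,K_N$ for the operators of Lemma \ref{reduction} with $H_0=L$, $\nu=N$, $U=U_\ep$. Let $V_m$ be the homogeneous part of degree $m$ of the Taylor series of $V$ at $0$.

\begin{lemma}\label{taylor}
For fixed $N$, $K_N$ has an asymptotic expansion in powers of $\ep$. It is obtained by substituting $\sum_m\ep^{m+2}V_m$ for $U$ in the words \eqref{word}.
\end{lemma}

\begin{proof}
Since $\|U_\ep\|=O(\ep^2)$, only finitely many words matter to any given order. We have
\[
\Bigl|U_\ep(y)-\sum_{m<M}\ep^{m+2}V_m(y)\Bigr|\le C_M\ep^{M+2}|y|^M .
\]
Polynomials and the operators $T_i$ preserve finite combinations of Hermite functions. Replace the factors $U_\ep$ one at a time, starting from the right. At each step the error is $O(\ep^{M+2})$ in $L^2$, and the operators to its left are bounded.
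\end{proof}

\begin{definition}\label{iso}
Two potentials are \emph{isospectral} if, for each $j$, the $j$-th eigenvalues of the corresponding operators $S$ differ by $O(\h^\infty)$. No uniformity in $j$ is required. An unbounded potential is first replaced by a bounded one that agrees with it near $0$. By Lemma \ref{taylor}, the choice does not matter.
\end{definition}

When $V$ is bounded below, this replacement changes each eigenvalue by $O(\h^\infty)$, by the usual localization of low-lying eigenfunctions. So equality of the exact spectra for small $\h$ implies isospectrality in the sense of Definition \ref{iso}.

\section{Polynomial spectral invariants}

Let $X$ be a standard Gaussian vector in $\R^n$, and let $[F]_M$ denote the homogeneous part of degree $M$ of a formal power series $F$. We say that a monomial in the Taylor coefficients of $V$ has \emph{type} $(r,M)$ if it is a product of $r$ coefficients whose degrees add up to $M$.

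\begin{proposition}\label{invariants}
For all integers $R\ge1$ and $M\ge0$ there is a polynomial $J_{R,M}$ in the Taylor coefficients of $V$ that takes equal values on isospectral potentials and has the form
\begin{equation}\label{J}
J_{R,M}(V)=\frac{(-1)^R}{R!}\,\E\,[V^R]_M(X)+\sum_{q=1}^{R-1}\Theta_{R-q,M+2q,q}(V).
\end{equation}
Each $\Theta_{r,M',q}$ is $O(n)$-invariant and is a linear combination of monomials of type $(r,M')$.
\end{proposition}

These are Laurent coefficients of a heat trace, close in spirit to the invariants of \cite{GUW2}. The proof is in the appendix. Being polynomials, the $J_{R,M}$ make sense for complex $V$ as well. If the coefficients of $V_m$ are given weight $m+2$, then $J_{R,M}$ is homogeneous of weight $M+2R$.

\begin{lemma}\label{degree}
Isospectral real polynomials have the same degree.
\end{lemma}

\begin{proof}
Let $V\neq0$ have degree $d$. For $e\ge d$ the term $\Theta_{1,2e+2,1}(V)$ vanishes. Hence $J_{2,2d}(V)=\frac12\E V_d(X)^2>0$, while $J_{2,2e}(V)=0$ for $e>d$. For $V=0$ all the invariants vanish.
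\end{proof}

\section{Polynomial potentials in two dimensions}

In this section $n=2$. In polar coordinates, a complex polynomial is a finite sum
\[
V=\sum v_{\ell,m}\,\rho^me^{i\ell\theta},\qquad |\ell|\le m,\quad \ell\equiv m\pmod 2 .
\]
A polynomial in the $v_{\ell,m}$ is $SO(2)$-invariant exactly when each of its monomials $v_{\ell_1,m_1}\cdots v_{\ell_r,m_r}$ is \emph{balanced}, that is, $\sum\ell_i=0$.

\subsection{Complex potentials with trivial invariants}
Call $V$ \emph{one-sided} if its nonzero coefficients all have $\ell>0$, or all have $\ell<0$. Write $\CT$ for the constant term of a Laurent polynomial. We need the one-variable case of the main theorem of \cite{DK}.

\begin{theorem}[Duistermaat and van der Kallen]\label{dk}
Let $f\in\C[\zeta,\zeta^{-1}]$. If $\CT(f^R)=0$ for every $R\ge1$, then $f\in\zeta\C[\zeta]$ or $f\in\zeta^{-1}\C[\zeta^{-1}]$.
\end{theorem}

\begin{proposition}\label{null}
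A complex polynomial $V$ on $\R^2$ satisfies $J_{R,M}(V)=0$ for all $R$ and $M$ if and only if it is one-sided.
\end{proposition}

\begin{proof}
If $V$ is one-sided, every nonconstant balanced monomial vanishes at $V$, and so does every $J_{R,M}$.

Suppose that $V$ is not one-sided. Let $\Sigma$ be the convex hull of the points $(\ell,m)$ with $v_{\ell,m}\ne0$. It meets the axis $\ell=0$. Let $(0,d_0)$ be its highest point on that axis, so that $d_0\ge0$. The upper boundary of $\Sigma$ is the graph of a concave piecewise linear function. Hence there is $\kappa\in\R$ with
\begin{equation}\label{support}
m\le d_0+\kappa\ell\quad\text{whenever } v_{\ell,m}\neq0 .
\end{equation}
Put
\[
f(\zeta)=\sum_{m=d_0+\kappa\ell}v_{\ell,m}\zeta^\ell .
\]
Distinct terms of this sum have distinct exponents. The convex hull of the exponents contains $0$, because $(0,d_0)$ lies on the face of $\Sigma$ cut out by \eqref{support}. By Theorem \ref{dk}, $\CT(f^R)\neq0$ for some $R\ge1$. In particular, some $R$ points of the face have $\sum\ell_i=0$, so $M=Rd_0=\sum m_i$ is an integer.

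Summing \eqref{support} shows that a balanced monomial of type $(r,M')$ vanishes at $V$ unless $M'\le rd_0$. If $M'=rd_0$, it vanishes unless all its factors come from the face. For $q\ge1$ we have $M+2q>(R-q)d_0$, so all the terms $\Theta$ in \eqref{J} vanish. What remains is
\[
J_{R,M}(V)=\frac{(-1)^R}{R!}\;\E|X|^M\;\CT(f^R)\ne0 .\qedhere
\]
\end{proof}

\subsection{Finiteness and spectral rigidity}

\begin{theorem}\label{finite}
For every $d$ there is a number $C_d$ with the following property. If $V$ is any real polynomial of degree at most $d$ on $\R^2$, the real polynomials isospectral to $V$ form at most $C_d$ orbits of $SO(2)$.

Consequently, if $V^t$ is a smooth isospectral family of real polynomials, with $t$ in an interval containing $0$, then $V^t=V^0\circ O_t$ for a smooth family of rotations $O_t$.
\end{theorem}

\begin{proof}
By Lemma \ref{degree} we need only consider polynomials of degree at most $d$. Let $\mathcal P=\C[v_{\ell,m}:m\le d]$, graded by giving $v_{\ell,m}$ the weight $m+2$. Let $\mathcal I\subset\mathcal P$ be the algebra of $SO(2)$-invariants. It is generated by finitely many nonconstant balanced monomials $u_1,\dots,u_a$.

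Choose finitely many of the $J_{R,M}$, say $J_1,\dots,J_b$, that generate the same ideal of $\mathcal P$ as all of them. By Proposition \ref{null}, their common zeros are the one-sided polynomials, and each $u_i$ vanishes on these. By the Nullstellensatz, a power of $u_i$ equals $\sum_jg_{ij}J_j$ with $g_{ij}\in\mathcal P$. Averaging over $SO(2)$, we may take $g_{ij}\in\mathcal I$. Therefore
\[
C_d:=\dim_\C\mathcal I/(J_1,\dots,J_b)<\infty .
\]

Choose $C_d$ homogeneous elements of $\mathcal I$ whose classes span this quotient. The $J_j$ are homogeneous of positive weight. So, by induction on the weight, these elements generate $\mathcal I$ as a module over $\C[J_1,\dots,J_b]$. It follows that for every $V$ the algebra
\[
\mathcal I\big/\bigl(J_1-J_1(V),\dots,J_b-J_b(V)\bigr)
\]
has dimension at most $C_d$. It therefore has at most $C_d$ homomorphisms to $\C$.

By Proposition \ref{invariants}, evaluation at any polynomial isospectral to $V$ is such a homomorphism. Invariant polynomials separate the orbits of a compact group in a real representation. So real polynomials in different orbits give different homomorphisms, which proves the first assertion.

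A continuous path in a finite union of disjoint compact orbits stays in one of them. The map from $SO(2)$ onto an orbit is either constant or a smooth covering, so a smooth path lifts smoothly.
\end{proof}

\begin{remark}
The coefficients in the expansions of $\Tr K_N^\ell$ are polynomials in the coefficients of $V$. By the Hilbert basis theorem, finitely many of them define the relation of isospectrality in degree at most $d$. So Theorem \ref{finite} needs only finitely many eigenvalues, each known modulo a fixed power of $\h$.
\end{remark}

\section{Analytic potentials with fewer symmetries}

We return to arbitrary $n$. If $V$ is even in each of $x_2,\dots,x_n$, then $V_2=\sum a_jx_j^2$ is diagonal. We call $V_2$ \emph{nonresonant} if
\[
k\cdot a\ne0\quad\text{for all }k\in\Z^n\setminus\{0\}\text{ with }\textstyle\sum k_j=0 .
\]
For $n=2$ this just says that $a_1\ne a_2$.

\subsection{The second-order term}
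Call a polynomial \emph{admissible} if it is odd in $x_1$ and even in each of the other variables.

\begin{lemma}\label{bilinear}
Let $p$ and $q$ be nonzero real homogeneous admissible polynomials, of degrees $m_1$ and $m_2$. Then
\[
B_{p,q}(\alpha)=\langle\,p\,R_{|\alpha|}\,q\,\phi_\alpha,\phi_\alpha\rangle
\]
is a polynomial in $\alpha$ of degree exactly $\frac12(m_1+m_2)-1$.
\end{lemma}

\begin{proof}
First let $p=x^\beta$ and $q=x^\gamma$, and put $\delta=(\beta+\gamma)/2$. For $k\in\Z^n$ set
\[
\pi_k(\alpha)=\langle x^\beta\phi_\alpha,\phi_{\alpha+k}\rangle\langle x^\gamma\phi_\alpha,\phi_{\alpha+k}\rangle ,\qquad
b_\beta(k)=\prod_j\binom{\beta_j}{(\beta_j+k_j)/2}.
\]
Here $\phi_{\alpha+k}=0$ if an index is negative, and a binomial coefficient with a non-integral entry is zero.

Writing $x_j$ in terms of creation and annihilation operators shows that $\pi_k$ is a polynomial with top-degree term $2^{-|\delta|}b_\beta(k)b_\gamma(k)\alpha^\delta$. It also shows that $\pi_{-k}(\alpha)=\pi_k(\alpha-k)$. Only those $k$ for which $\sigma(k)=\sum k_j$ is odd contribute. Therefore
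\[
B_{p,q}(\alpha)=-\sum_k\frac{\pi_k(\alpha)}{\sigma(k)}
=-\frac12\sum_k\frac{\pi_k(\alpha)-\pi_k(\alpha-k)}{\sigma(k)} .
\]
This has degree at most $|\delta|-1$, and its part of that degree is
\begin{equation}\label{top}
-2^{-1-|\delta|}\sum_j\delta_jc_j\,\alpha^{\delta-e_j},\qquad
c_j=\sum_k\frac{k_j}{\sigma(k)}\,b_\beta(k)b_\gamma(k).
\end{equation}

We claim that $c_1>0$. Put
\[
\psi_j(t)=\frac{2^{\beta_j+\gamma_j}}{2\pi}\int_0^{2\pi}\cos^{\beta_j}\!s\;\cos^{\gamma_j}(s+t)\,ds .
\]
The $k$-th Fourier coefficient of $\prod_j\psi_j(t_j)$ is $b_\beta(k)b_\gamma(k)$. Since $\int_0^\pi\sin(\sigma t)\,dt=2/\sigma$ for odd $\sigma$, we get
\[
c_1=-\frac12\int_0^\pi\psi_1'(t)\prod_{j>1}\psi_j(t)\,dt .
\]
For $j>1$ the exponents are even, so $\psi_j>0$. By polar coordinates, $\psi_1(t)$ is a positive multiple of $\E(Y^{\beta_1}Z^{\gamma_1})$, where $Y,Z$ are standard Gaussians with correlation $\cos t$. By Wick's formula, this is a nonzero odd polynomial in $\cos t$ with nonnegative coefficients. So $\psi_1$ is strictly decreasing on $[0,\pi]$, which proves the claim.

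For general $p$ and $q$, let $\beta$ and $\gamma$ be the lexicographically smallest exponents occurring in them. For any exponents $\beta',\gamma'$ of $p,q$ and any $j$,
\[
\tfrac12(\beta'+\gamma')-e_j\ \ge_{\rm lex}\ \tfrac12(\beta+\gamma)-e_1,
\]
with equality only if $\beta'=\beta$, $\gamma'=\gamma$ and $j=1$. As $\delta_1\ge1$ and $c_1>0$, formula \eqref{top} shows that $\alpha^{\delta-e_1}$ has a nonzero coefficient in $B_{p,q}$.
\end{proof}

\subsection{Spectral determinacy}

\begin{theorem}\label{onesym}
Let $V$ and $V'$ be isospectral smooth potentials on $\R^n$, both even in each of $x_2,\dots,x_n$. Suppose that $V_2$ is nonresonant and that $\partial_1^2V(0)=\partial_1^2V'(0)$. Then their Taylor series at $0$ agree, up to a permutation of $x_2,\dots,x_n$ and the reflection $x_1\mapsto-x_1$. If both are real analytic, they are congruent.
\end{theorem}

\begin{proof}
The lowest eigenvalue determines $V(0)$, so we may assume $V(0)=V'(0)=0$. Lemma \ref{taylor} then gives
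\[
K_N=\ep^4\bigl(\Pi_NV_2\Pi_N+O(\ep)\bigr).
\]
The operator $\Pi_NV_2\Pi_N$ is diagonal in the Hermite basis, with entries $\sum_ja_j(\alpha_j+\frac12)$. The clusters $N=0,1$ therefore determine the $a_j$ up to order. After permuting $x_2,\dots,x_n$ we have $V_2=V_2'$. By nonresonance, $\Pi_NV_2\Pi_N$ has simple spectrum for every $N$.

Split the two Taylor series as $E+P$ and $E'+P'$. Here $E,E'$ are even in every variable, and the homogeneous parts of $P,P'$ are admissible. Put $p=\frac12(P+P')$ and $q=\frac12(P-P')$. Let $m,m_1,m_2$ be the orders of vanishing of $E-E'$, $p$, $q$, with the value $\infty$ for the zero series. We must show that
\[
w=\min(m+2,\;m_1+m_2+4)
\]
is infinite, since then $E=E'$ and $P=\pm P'$. Suppose that it is finite, and note that $w\ge6$.

By parity, a word \eqref{word} vanishes unless it has an even number of factors of odd degree. So every word in $K_N(E+P)-K_N(E+P')$ contains an odd number of factors from $q$ and an odd number from $p$. Every word in $K_N(E+P')-K_N(E'+P')$ contains a factor from $E-E'$. Consequently
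\[
K_N(V)-K_N(V')=\ep^wD_N+O(\ep^{w+1}),
\]
where, with $W=[E-E']_{w-2}$,
\[
D_N=\Pi_NW\Pi_N+2\,\Pi_N\bigl(p_{m_1}R_Nq_{m_2}+q_{m_2}R_Np_{m_1}\bigr)\Pi_N .
\]
The second term is present only if $w=m_1+m_2+4$.

Along the segment from $K_N(V')$ to $K_N(V)$ the eigenvalues are simple, with eigenvectors $\phi_\alpha+O(\ep)$. So corresponding eigenvalues differ by $\ep^w\langle D_N\phi_\alpha,\phi_\alpha\rangle+O(\ep^{w+1})$. Isospectrality now gives, for all $\alpha$,
\begin{equation}\label{diag}
\langle W\phi_\alpha,\phi_\alpha\rangle+4B_{p_{m_1},q_{m_2}}(\alpha)=0,
\end{equation}
with the same proviso on the second term.

The top-degree term of $\langle x^{2\gamma}\phi_\alpha,\phi_\alpha\rangle$ is a positive multiple of $\alpha^\gamma$. Hence, if $W\ne0$, the first term of \eqref{diag} is a polynomial of degree exactly $\frac w2-1$. By Lemma \ref{bilinear}, the second term, if present, has degree exactly $\frac w2-3$. By the definition of $w$, either $W\neq0$ or the second term is present. This contradicts \eqref{diag}.
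\end{proof}

\section{Deformations that preserve all band invariants}

\subsection{A locality formula}
For $\ell\ge1$ let
\[
M_\ell(V)=\sum_k\mu_{N,k}^\ell ,
\]
a function of $N$ and $\h$ that is unchanged when $V$ is replaced by a congruent potential. By an \emph{orbit} we mean a curve $t\mapsto x\cos t+\xi\sin t$ in $\R^n$.

\begin{lemma}\label{local}
Let $a_1,\dots,a_I\in C_0^\infty(\R^n)$ be real, and suppose that no orbit meets the supports of three of them. Then
\begin{equation}\label{pairformula}
M_\ell\Bigl(\sum_ia_i\Bigr)=\sum_{i<j}M_\ell(a_i+a_j)-(I-2)\sum_iM_\ell(a_i)+O(\h^\infty),
\end{equation}
uniformly for $\h N$ in bounded sets.
\end{lemma}

\begin{proof}
Apply Lemma \ref{reduction} with $H_0=\h^{-1}S_0$, $\nu=N$, $g=1$ and $U=\h V$. Then $M_\ell(V)=\h^{-\ell}\Tr K^\ell$ is a series of traces of words. The rank of $\Pi_N$ is $O(\h^{1-n})$. So the words of length greater than $r_0$ contribute $O(\h^{r_0+2-n-\ell})$, uniformly in $N$.

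Expand the remaining words in the letters $a_i$. A word that uses at most two distinct letters occurs with the same coefficient on both sides of \eqref{pairformula}. It remains to show that a word using three distinct letters has norm $O(\h^\infty)$.

Since $H_0$ has integer spectrum, each $T\in\{\Pi_N,R_N,R_N^2,\dots\}$ can be written as
\begin{equation}\label{average}
T=\int_0^{2\pi}\kappa(t)\,e^{it(H_0-N)}\,dt,
\end{equation}
with $\kappa\in L^2(0,2\pi)$ independent of $N$ and $\h$. Moving the exponentials to one end, we write the word as an integral, against a fixed $L^1$ function, of operators
\[
\Pi_N\,a_{i_1}(t_1)\cdots a_{i_r}(t_r)\,\Pi_N,\qquad a(t)=e^{itH_0}ae^{-itH_0}.
\]
The operator $a(t)$ is exactly the semiclassical Weyl quantization of $a(x\cos t+\xi\sin t)$. These symbols are bounded with all their derivatives, uniformly in $t$.

If three distinct letters occur, the supports of the $r$ symbols have empty intersection, by hypothesis. So every term in the asymptotic expansion of the symbol of the product vanishes. By the composition and $L^2$-boundedness theorems \cite[Ch.~4]{Zw}, the product has norm $O(\h^\infty)$, uniformly in $t_1,\dots,t_r$.
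\end{proof}

\subsection{The harmonic oscillator}
Let $n\ge4$ and write $x=(z_1,z_2,x'')\in\C^2\times\R^{n-4}$. Put
\[
Q(x)=|z_1|^2-|z_2|^2,\qquad p=\tfrac1{\sqrt2}(1,1,0),\qquad q_s=\tfrac1{\sqrt2}(e^{is},-e^{-is},0).
\]
The vectors $p$ and $q_s$ are orthonormal for every $s$, whereas the bilinear form associated with $Q$ gives
\begin{equation}\label{modulus}
Q(p,q_s)=\cos s .
\end{equation}
Fix a smooth radial function $b$ with $b(0)=1$, strictly decreasing in $|x|$ for $|x|\le\frac14$ and zero for $|x|\ge\frac14$.

\begin{theorem}\label{flex}
The potentials
\[
V^s(x)=Q(x)b(x)+b(x-p)+2b(x-q_s),\qquad 0\le s\le\pi,
\]
are pairwise non-congruent. For every $\ell\ge1$,
\[
M_\ell(V^s)=M_\ell(V^0)+O(\h^\infty),
\]
uniformly for $\h N$ in bounded sets. In particular, all the band invariants \eqref{band} of $V^s$ are independent of $s$.
\end{theorem}

\begin{proof}
Call the three summands $a_1,a_2,a_3^s$. Their supports are disjoint. An orbit that meets the support of $a_1$ can be written $x\cos t+\xi\sin t$ with $|x|\le\frac14$. It therefore stays within $\frac14$ of a line $\R u$, where $|u|=1$. If it met the other two supports, the line would pass within $\frac12$ of both $p$ and $q_s$. This would give $(u\cdot p)^2+(u\cdot q_s)^2\ge\frac32$, which is impossible. So Lemma \ref{local} applies.

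Next, each pair is congruent to its value at $s=0$:
\begin{itemize}
\item $a_1+a_2$ does not depend on $s$;
\item the rotation $(z_1,z_2)\mapsto(e^{is}z_1,e^{-is}z_2)$ preserves $a_1$ and takes $q_0$ to $q_s$;
\item some orthogonal map fixes $p$ and takes $q_0$ to $q_s$, since both pairs are orthonormal.
\end{itemize}
The same holds for each summand alone. So the sums on the right of \eqref{pairformula} are independent of $s$.

Finally, suppose $V^{s'}=V^s\circ O$ with $O\in O(n)$. Restricting to a neighborhood of $0$ shows that $O$ preserves $Q$. The points $p$ and $q_s$ are the only local maxima of $V^s$ with values $1$ and $2$ respectively. So $Op=p$ and $Oq_{s'}=q_s$. By \eqref{modulus}, $s=s'$.
\end{proof}

The potentials $V^s$ coincide near $0$, so they are also isospectral in the sense of Definition \ref{iso}.

\subsection{The round sphere}
Let $\Delta_S\ge0$ be the Laplacian of the unit sphere $S^n$. For large $k$, the operator $\Delta_S+V$ has a cluster of eigenvalues $k(k+n-1)+\mu_{k,j}$. Now put $M_\ell(V)=\sum_j\mu_{k,j}^\ell$. The band invariants of \cite{Wein,Gu1} are the coefficients in the expansions of these sums as $k\to\infty$.

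\begin{lemma}\label{localsphere}
If $a_1,\dots,a_I\in C^\infty(S^n)$ are real and no great circle meets the supports of three of them, then \eqref{pairformula} holds with remainder $O(k^{-\infty})$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{reduction} with $H_0=\Delta_S$, $U=V$ and $g=k$. As before, it suffices to estimate a word of fixed length that uses three distinct letters.

Put $\lambda_k=k+\frac{n-1}2$ and $\Lambda=\bigl(\Delta_S+(\frac{n-1}2)^2\bigr)^{1/2}$. The spectrum of $\Lambda$ consists of the $\lambda_k$, and
\[
R^j=(\lambda_k-\Lambda)^{-j}(1-\Pi)\,G_j,\qquad G_j=(\lambda_k+\Lambda)^{-j}.
\]
Both $\Pi$ and $(\lambda_k-\Lambda)^{-j}(1-\Pi)$ have representations \eqref{average} in terms of $e^{it(\Lambda-\lambda_k)}$. The $G_j$ commute with $\Lambda$ and, as $k$ varies, form a bounded family of pseudodifferential operators of order zero.

The word is therefore an average of products of the $G_j$ and the operators $e^{it\Lambda}a_ie^{-it\Lambda}$, with $\Pi$ at both ends. By Egorov's theorem, the latter operators are pseudodifferential of order zero, with microsupport in the geodesic flow-out of the support of $a_i$. Hence the product is smoothing, uniformly in $k$ and in the times. Composing it with $\Pi$ gives an operator of norm $O(k^{-\infty})$.
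\end{proof}

For $n\ge4$, regard $S^n$ as a subset of $\C^2\times\R^{n-3}$ and fix a unit vector $e\in\R^{n-3}$. Define $Q,p,q_s,b$ on $\R^{n+1}$ as above.

\begin{theorem}\label{flexsphere}
For $n\ge4$, the potentials
\[
V^s(x)=Q(x)b(x-e)+b(x-p)+2b(x-q_s),\qquad 0\le s\le\pi,
\]
on $S^n$ are pairwise non-congruent, and $M_\ell(V^s)=M_\ell(V^0)+O(k^{-\infty})$ for every $\ell$.
\end{theorem}

\begin{proof}
The squared projections of the orthonormal vectors $e,p,q_s$ onto a two-dimensional subspace add up to at most $2$. If a great circle met all three supports, they would add up to at least $3\cdot\frac{15}{16}$. So Lemma \ref{localsphere} applies, and the pairs are congruent as in Theorem \ref{flex}.

A congruence between $V^{s'}$ and $V^s$ fixes $p$ and takes $q_{s'}$ to $q_s$. It preserves the remaining component of the support, which is a cap centered at $e$. Hence it fixes $e$ and preserves $Q$, and \eqref{modulus} gives $s=s'$.
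\end{proof}

In lower dimensions the same formula gives pairs of potentials instead of families.

\begin{theorem}\label{pairs}
On $S^n$ for $n\ge2$, and for the oscillator on $\R^n$ for $n\ge3$, there are two non-congruent smooth potentials with the same band invariants of all orders.
\end{theorem}

\begin{proof}
The sets $\{0,1,4,10,12,17\}$ and $\{0,1,8,11,13,17\}$ of Bloom \cite{Bl} are not isometric. Yet for each of them the fifteen pairwise distances are $1,2,\dots,13,16,17$. For each set, place identical radial bumps at the points
\[
p_j=\tfrac1{\sqrt2}\bigl(\cos\tfrac{j\pi}{18},\,\sin\tfrac{j\pi}{18},\,1,0,\dots,0\bigr),
\]
with $j$ running over the set.

Any three of the $p_j$ are linearly independent. So if the bumps are narrow enough, no two-dimensional subspace meets three of their supports, and \eqref{pairformula} holds. The congruence class of a pair of bumps depends only on $|i-j|$. Hence the two potentials have the same band invariants. Since $|p_i-p_j|$ is strictly increasing in $|i-j|\le17$, a congruence between the potentials would give an isometry between the two sets.
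\end{proof}

\appendix
\section{Proof of Proposition \ref{invariants}}

Fix $\tau>0$. The expansion in $\ep$ of
\[
Z_N=e^{-\tau N}\Tr e^{-\tau K_N}
\]
is determined by the expansions of the eigenvalues in the $N$-th cluster. We sum these expansions over $N$, one power of $\ep$ at a time.

By the Neumann series,
\[
Z_N=\sum_{r\ge0}\Tr\Res_{z=N}\Bigl(e^{-\tau z}(z-L)^{-1}\bigl[U_\ep(z-L)^{-1}\bigr]^r\Bigr).
\]
Each residue is a finite sum of products that contain a factor $\Pi_N$. For $r\geq1$, cyclicity turns its trace into a sum of traces of words. As in Lemma \ref{taylor}, we may therefore substitute $\sum\ep^{m+2}V_m$ for $U_\ep$.

Consider the term with factors $V_{m_1},\dots,V_{m_r}$, and write the trace in the Hermite basis. The matrices of the $V_{m_i}$ are banded, and their entries grow polynomially. So the sum over $N$ converges absolutely and may be rearranged. The formula for divided differences,
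\[
\sum_N\Res_{z=N}\frac{e^{-\tau z}}{\prod_{i=0}^r(z-N_i)}
=(-1)^r\!\!\int\limits_{s_i\ge0,\ \sum s_i=\tau}\!\! e^{-\sum s_iN_i}\,ds_1\cdots ds_r,
\]
shows that this sum equals
\[
(-1)^r\!\!\int\limits_{s_i\ge0,\ \sum s_i=\tau}\!\!\Tr\bigl(e^{-s_0L}V_{m_1}e^{-s_1L}\cdots V_{m_r}e^{-s_rL}\bigr)\,ds_1\cdots ds_r .
\]

By Mehler's formula, the trace here equals $(1-e^{-\tau})^{-n}\,\E\prod_iV_{m_i}(Y_{t_i})$, where $t_i=s_0+\dots+s_{i-1}$. The process $Y$ is centered Gaussian on $[0,\tau]$, with independent components of covariance
\[
\frac{\cosh(\tau/2-|t-t'|)}{2\sinh(\tau/2)} .
\]
Put $X_\sigma=\tau^{1/2}Y_{\tau\sigma}$ for $0\le\sigma\le1$. Summing over the $m_i$ and symmetrizing in the times, we obtain the identity of formal series in $\ep$
\begin{equation}\label{heat}
(1-e^{-\tau})^n\sum_NZ_N=1+\sum_{r\ge1,\,M\ge0}\ep^{M+2r}\,\tau^{r-M/2}\,\Theta_{r,M}(\tau),
\end{equation}
where
\[
\Theta_{r,M}(\tau)=\frac{(-1)^r}{r!}\sum_{m_1+\dots+m_r=M}\int_{[0,1]^r}\E\prod_{i=1}^rV_{m_i}(X_{\sigma_i})\,d\sigma .
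\]

This expression is $O(n)$-invariant, is a combination of monomials of type $(r,M)$, and vanishes for odd $M$. The covariance of each component of $X_\sigma$ is
\[
\frac{\tau\cosh\bigl(\tau(\frac12-|\sigma-\sigma'|)\bigr)}{2\sinh(\tau/2)},
\]
an even analytic function of $\tau$ that equals $1$ at $\tau=0$. By Wick's formula,
\[
\Theta_{r,M}(\tau)=\sum_{q\ge0}\tau^{2q}\,\Theta_{r,M,q},\qquad
\Theta_{r,M,0}=\frac{(-1)^r}{r!}\,\E\,[V^r]_M(X).
\]

Define $J_{R,M}$ to be the coefficient of $\ep^{M+2R}\tau^{R-M/2}$ in \eqref{heat}. It takes equal values on isospectral potentials. The term $\Theta_{r,M',q}$ contributes to it exactly when
\[
M'+2r=M+2R\quad\text{and}\quad r-\tfrac12M'+2q=R-\tfrac12M,
\]
that is, when $r=R-q$ and $M'=M+2q$. This is \eqref{J}. \qed

\end{document}
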